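\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\db}{\overline{\partial}_{M}}
\newcommand{\dbs}{\overline{\partial}_{M}^{*}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Flows and compactness of the complex Green operator]{A short proof of the flow criterion for compactness of the complex Green operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness estimates for $\db$ that Munasinghe and Straube obtained from short time complex tangential flows. It covers all form levels and all CR-dimensions. The microlocal decomposition, the pseudodifferential calculus, and the sharp G\aa rding inequality are replaced by two explicit Fourier multipliers and Young's inequality. We also show by example that a uniform bound which is implicit in the original hypothesis cannot be omitted.
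\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M\subset\mathbb{C}^{n}$ be a smooth compact pseudoconvex CR-submanifold of hypersurface type. The tangential Cauchy--Riemann operator $\db$ gives rise to the Laplacian $\db\dbs+\dbs\db$, whose inverse on the orthogonal complement of the kernel is the complex Green operator. Compactness of this operator is proved through compactness estimates for $\db$. For background we refer to the book \cite{ChenShaw01} and the survey \cite{BiardStraube17}.

Under the potential theoretic hypothesis known as property ($P$), compactness estimates were proved in \cite{RaichStraube08, Raich10, Straube12}, and by a simplified microlocal method in \cite{KPZ11}. A geometric hypothesis, the existence of short flows leading out of the set of degenerate points, was introduced for the $\ol{\partial}$-Neumann problem in \cite{Straube04, MS07}. Munasinghe and Straube \cite{MS12} showed that it also yields compactness estimates for $\db$. Their proof is the only one we know of. It combines an estimate from \cite{Straube04} with Kohn's decomposition of a form into three microlocal pieces \cite{Kohn85, Kohn02}, the sharp G\aa rding inequality for systems \cite{LaxNirenberg66}, and a duality between form levels. In CR-dimension one it needs a further analysis of the symbols of commutators. The purpose of this paper is to give a shorter and more elementary proof.

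Throughout, $(m-1)$ is the CR-dimension of $M$ and $d=2m-1$ its real dimension. Locally there is a purely imaginary unit vector field $T$, orthogonal to the complex tangent bundle, for which the Levi form $\lambda$, defined by
\[
[X,\ol{Y}]=\lambda(X,\ol{Y})\,T \mod T^{1,0}(M)\oplus T^{0,1}(M),\qquad X,Y\in T^{1,0}(M),
\]
is positive semidefinite. Its smallest eigenvalue is $\lambda_{0}$, and $K=\{\lambda_{0}=0\}$ is the set of weakly pseudoconvex points. We write $\|\cdot\|$ for the $L^{2}$-norm and $\|\cdot\|_{s}$ for the Sobolev norm of order $s$, and we set
\[
\|u\|_{Q}^{2}=\|u\|^{2}+\|\db u\|^{2}+\|\dbs u\|^{2}.
\]

Let $L_{1},\dots,L_{m-1}$ be a local orthonormal frame of $T^{1,0}(M)$ with dual frame $\omega_{1},\dots,\omega_{m-1}$. We identify a form with its vector of coefficients in this frame, on which vector fields act componentwise. Exterior multiplication by $\ol{\omega}_{j}$ is then a constant matrix $e_{j}$, and
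\begin{equation}\label{car}
e_{j}^{*}e_{k}+e_{k}e_{j}^{*}=\delta_{jk}.
\end{equation}
Up to terms of order zero, $\db=\sum e_{j}\ol{L}_{j}$ and $\dbs=-\sum e_{j}^{*}L_{j}$.

We use Rellich's lemma, Friedrichs' lemma (smooth forms are $\|\cdot\|_{Q}$-dense in $\dom(\db)\cap\dom(\dbs)$), and two textbook estimates. Both concern smooth functions or forms supported in a fixed compact subset of a coordinate patch with a frame as above. First, if the patch does not meet $K$, then
\begin{equation}\label{half}
\|f\|_{1/2}\lesssim\sum_{j}\left(\|L_{j}f\|+\|\ol{L}_{j}f\|\right)+\|f\|
\end{equation}
(\cite{ChenShaw01}, Theorem 8.2.5). Second, on any patch,
\begin{equation}\label{elliptic}
\|u\|\lesssim\|Tu\|_{-1}+\|\db u\|_{-1}+\|\dbs u\|_{-1}+\|u\|_{-1}.
\end{equation}
This is the interior estimate for the elliptic system $(T,\db,\dbs)$. Indeed, by \eqref{car}, the principal symbol of this system at a real covector $\xi\neq0$ multiplies squared lengths by $|\xi(T)|^{2}+\sum_{j}|\xi(L_{j})|^{2}>0$.

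Sections \ref{CR>2} and \ref{CR=1} state the theorems for CR-dimension at least two and equal to one. They are proved in sections \ref{proof1} and \ref{proof2}. Section \ref{proof3}, on which these proofs do not depend, constructs an example that clarifies the hypothesis.

\section{The result in CR-dimension at least two}\label{CR>2}

Denote by $\cF_{Z}^{t}$ the flow of a real vector field $Z$, and by $B(P,r)$ the intersection of $M$ with the open Euclidean ball of radius $r$ about $P$. We say that $M$ satisfies the \emph{flow condition} if there are smooth sections $X_{1},\dots,X_{s}$ of $T^{1,0}(M)$ near $K$ with $\lambda(X_{k},\ol{X}_{k})\leq C\lambda_{0}$, positive numbers $a_{j}\to0$, and constants $C_{1},C_{2}>0$ and $1\leq C_{3}<1+2/d$, with the following property. For each $j$ and each $P\in K$, some neighborhood of $P$ carries a smooth real vector field $Z_{P,j}$ of unit length such that
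\begin{enumerate}
\item[(i)] $Z_{P,j}$ is a linear combination of the fields $\re X_{k}$ and $\im X_{k}$, with coefficient functions bounded independently of $P$ and $j$;
\item[(ii)] $|\dv Z_{P,j}|\leq C_{1}$;
\item[(iii)] $\cF_{Z_{P,j}}^{a_{j}}\big(B(P,C_{2}a_{j}^{C_{3}})\cap K\big)\subseteq M\setminus K$.
\end{enumerate}

\begin{theorem}[\cite{MS12}, Theorem 1]\label{main}
Let $M\subset\mathbb{C}^{n}$ be a smooth compact pseudoconvex CR-submanifold of hypersurface type, of CR-dimension $(m-1)\geq2$, that satisfies the flow condition. Let $0\leq q\leq m-1$. For every $\varepsilon>0$ there is $C_{\varepsilon}$ such that
\begin{equation}\label{compest}
\|u\|\leq\varepsilon\left(\|\db u\|+\|\dbs u\|\right)+C_{\varepsilon}\|u\|_{-1}
\end{equation}
for all $(0,q)$-forms $u\in\dom(\db)\cap\dom(\dbs)$. Here $u\perp\ker(\db)$ is required when $q=0$, and $u\perp\ker(\dbs)$ when $q=m-1$.
\end{theorem}

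\emph{Remark 1}: The bound on the coefficients in (i) is not spelled out in \cite{MS12}, but it is used there. The first displayed estimate of section 4 of that paper rests on dominating $|Z_{P,j}u|^{2}$ by $\sum_{k}(|X_{k}u|^{2}+|\ol{X}_{k}u|^{2})$, uniformly in $P$ and $j$. When the $X_{k}$ span a subbundle, the bound comes for free from $|Z_{P,j}|=1$. In general it has to be read into the hypothesis, as the next proposition shows.

\begin{proposition}\label{example}
There is a smooth compact pseudoconvex hypersurface in $\mathbb{C}^{3}$ on which \eqref{compest} fails for $q=1$, and which satisfies the flow condition except that the (smooth) coefficients in \emph{(i)} are not bounded uniformly in $j$.
\end{proposition}

Here is the plan of the proof of Theorem \ref{main}. The flows enter only through a compactness lemma for scalar functions, proved by the covering argument of \cite{Straube04}. To apply it to a form $u$, we do not decompose $u$. By \eqref{elliptic}, only $\|Tu\|_{-1}$ has to be controlled, and
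\[
\|Tu\|_{-1}^{2}=(\cP^{+}u,u)+(\cP^{-}u,u),
\]
where the multipliers $\cP^{\pm}$ collect the contributions of positive and of negative $T$-frequencies. Their symbols are squares of Lipschitz functions, so the two properties we need follow from Young's inequality. One integration by parts, of the kind used for maximal estimates in \cite{Derridj78, Derridj91} and in \cite{MS07, MS12}, then shows that the scalar lemma applies to both $\cP^{+}u$ and $\cP^{-}u$. No conic cutoffs, symbolic calculus, or dual forms appear. The underlying idea of separating the two signs of the $T$-frequency is Kohn's \cite{Kohn85}.

\section{The result in CR-dimension one}\label{CR=1}

When $m=2$, every section $X$ of $T^{1,0}(M)$ satisfies $\lambda(X,\ol{X})\leq C\lambda_{0}$. If $X_{1},\dots,X_{s}$ have no common zero on $M$, any section $Y$ equals $\sum_{k}\langle Y,X_{k}\rangle X_{k}/\sum_{l}|X_{l}|^{2}$. So (i) just says that the unit fields $Z_{P,j}$ are complex tangential, and the flow condition is the geometric hypothesis of Theorem 2 in \cite{MS12}.

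\begin{theorem}[\cite{MS12}, Theorem 2]\label{main2}
Let $M\subset\mathbb{C}^{n}$ be a smooth compact pseudoconvex CR-submanifold of hypersurface type, of CR-dimension one, that satisfies the flow condition. Suppose that $\db$ has closed range in $L^{2}$. Then \eqref{compest} holds for functions in $\dom(\db)\cap\ker(\db)^{\perp}$ and for $(0,1)$-forms in $\dom(\dbs)\cap\ker(\dbs)^{\perp}$.
\end{theorem}

\emph{Remark 2}: The closed range hypothesis is in fact always satisfied. By (iii), $M\setminus K$ is dense. On this set positivity of the Levi form fixes the sign of $T$, so the local fields $T$ agree on overlaps and $M$ is orientable. For orientable $M$ the range of $\db$ is closed (\cite{Baracco12}; see also \cite{MS12}, Lemma 1). We do not use this remark.

\section{Proof of Theorem \ref{main}}\label{proof1}

Call a sequence of forms $u_{\nu}$ a \emph{test sequence} if $\|u_{\nu}\|_{Q}$ is bounded and $u_{\nu}\to0$ weakly in $L^{2}$. If \eqref{compest} fails for some $\varepsilon$, there are forms with
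\[
1=\|u_{\nu}\|>\varepsilon\left(\|\db u_{\nu}\|+\|\dbs u_{\nu}\|\right)+\nu\|u_{\nu}\|_{-1},
\]
and they form a test sequence. So it suffices to show that test sequences (subject to the orthogonality condition if $q=0$ or $q=m-1$) tend to zero in norm.

The three lemmas below hold whenever $m\geq2$ and the flow condition is satisfied. Call a smooth section $X$ of $T^{1,0}(M)$ over $M$ \emph{admissible} if $\lambda(X,\ol{X})\leq C\lambda_{0}$ for some $C$.

\begin{lemma}\label{scalar}
Let $f_{\nu}\in C^{\infty}(M)$ tend to zero weakly in $L^{2}$. Suppose that $\|Xf_{\nu}\|+\|\ol{X}f_{\nu}\|$ is bounded for each admissible $X$. Then $\|f_{\nu}\|\to0$.
\end{lemma}

\begin{proof}
If $\zeta$ is a real cutoff function supported in a patch disjoint from $K$, the fields $\zeta L_{j}$ are admissible. By \eqref{half} and Rellich's lemma, $\|\zeta f_{\nu}\|\to0$. Thus $f_{\nu}\to0$ in $L^{2}$ on compact subsets of $M\setminus K$. The fields $X_{k}$ become admissible after multiplication by a cutoff function equal to one near $K$. Then $\Gamma_{\nu}=\sum_{k}(|X_{k}f_{\nu}|^{2}+|\ol{X}_{k}f_{\nu}|^{2})$ is bounded in $L^{1}(M)$.

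Fix a large $j$ and put $a=a_{j}$, $r=C_{2}a^{C_{3}}$. Implied constants will not depend on $j$. Let $\{P_{i}\}$ be a maximal subset of $K$ with mutual distances at least $r$, so that the balls $B(P_{i},r)$ cover $K$. Write $Z_{i}=Z_{P_{i},j}$ and $\cF_{i}^{t}$ for its flow. By (iii), the open sets $B(P_{i},r)\cap(\cF_{i}^{a})^{-1}(M\setminus K)$ cover $K$ as well. Choose compact subsets $K_{i}$ of them whose interiors still cover $K$. On $K_{i}$,
\[
|f_{\nu}|^{2}\leq2|f_{\nu}\circ\cF_{i}^{a}|^{2}+2a\int_{0}^{a}|(Z_{i}f_{\nu})\circ\cF_{i}^{t}|^{2}\,dt.
\]
For $0\leq t\leq a$ we have $\cF_{i}^{t}(K_{i})\subset B(P_{i},r+a)$, and $|Z_{i}f_{\nu}|^{2}\lesssim\Gamma_{\nu}$ on $\cF_{i}^{t}(K_{i})$ by (i). By (ii), the Jacobian of $\cF_{i}^{t}$ is at least $e^{-C_{1}a}$. Therefore
\begin{equation}\label{patch}
\int_{K_{i}}|f_{\nu}|^{2}\lesssim\int_{\cF_{i}^{a}(K_{i})}|f_{\nu}|^{2}+a^{2}\int_{B(P_{i},r+a)}\Gamma_{\nu}.
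\end{equation}
The balls $B(P_{i},r/2)$ are disjoint. Comparing volumes, we see that no point lies in more than $C(1+a/r)^{d}$ of the balls $B(P_{i},r+a)$. The sets $\cF_{i}^{a}(K_{i})$ and $M\setminus\bigcup K_{i}$ are relatively compact in $M\setminus K$. So summing \eqref{patch} over $i$ gives
\[
\limsup_{\nu\to\infty}\|f_{\nu}\|^{2}\lesssim a^{2}(1+a/r)^{d}\lesssim a_{j}^{\,2-d(C_{3}-1)}.
\]
The exponent is positive; let $j\to\infty$.
\end{proof}

Now fix a patch $U$ with a frame, and coordinates $U\subset\mathbb{R}^{d}$ in which $T=-i\,\partial/\partial x_{d}$. In local computations we integrate against Lebesgue measure on $\mathbb{R}^{d}$, which gives equivalent norms on compact subsets of $U$. Let $\cP^{\pm}$ be the Fourier multiplier with symbol $p_{\pm}^{2}$, where
\[
p_{\pm}(\xi)=\frac{\max(\pm\xi_{d},0)}{\langle\xi\rangle},\qquad\langle\xi\rangle=(1+|\xi|^{2})^{1/2}.
\]

\begin{lemma}\label{young}
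Let $V$ be a first order differential operator with matrix coefficients in $C_{0}^{\infty}(\mathbb{R}^{d})$, and let $H$ be a positive semidefinite Hermitian matrix with entries in $C_{0}^{\infty}(\mathbb{R}^{d})$. For vector valued $f\in C_{0}^{\infty}(\mathbb{R}^{d})$,
\begin{gather}
\|[V,\cP^{\pm}]f\|^{2}\lesssim(\cP^{\pm}f,f)+\|f\|_{-1}^{2}\leq2\|f\|^{2},\label{comm}\\
\pm\re\,(HT\cP^{\pm}f,\cP^{\pm}f)\geq-C\|f\|^{2}.\label{pos}
\end{gather}
\end{lemma}

\begin{proof}
Write $p=p_{\pm}$. Its numerator and denominator are $1$-Lipschitz, and $0\leq p\leq1$. Hence $\langle\eta\rangle|p(\xi)-p(\eta)|\leq2|\xi-\eta|$, and
\[
\langle\eta\rangle\,|p(\xi)^{2}-p(\eta)^{2}|\leq4|\xi-\eta|\,p(\eta)+4|\xi-\eta|^{2}\langle\eta\rangle^{-1}.
\]
If $V=b\,\partial^{\gamma}$ with $|\gamma|\leq1$, then $[V,\cP^{\pm}]$ acts on $\hat{f}$ by a constant times the kernel $\hat{b}(\xi-\eta)(p(\eta)^{2}-p(\xi)^{2})\eta^{\gamma}$. Since $\hat{b}$ decays rapidly, Young's inequality gives \eqref{comm}.

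Let $R$ be the multiplier with symbol $|\xi_{d}|^{1/2}$, and let $w=\cP^{\pm}f$. Then $\pm Tw=R^{2}w$, so
\[
\pm2\re\,(HTw,w)=2(HRw,Rw)+\big((HR^{2}+R^{2}H-2RHR)w,w\big).
\]
The first term is nonnegative. The operator in the second acts on $\hat{w}$ by a constant times the kernel $\hat{H}(\xi-\eta)(|\xi_{d}|^{1/2}-|\eta_{d}|^{1/2})^{2}$. The last factor is at most $|\xi-\eta|$, so Young's inequality gives \eqref{pos}.
\end{proof}

Estimating commutators by their Fourier kernels is classical \cite{KohnNirenberg65}. A square root of $T$ is used for the same purpose as here, within the pseudodifferential calculus, in \cite{Kohn02}, Lemma 2.5.

\begin{lemma}\label{onesided}
Let $u_{\nu}$ be a test sequence of smooth $(0,q)$-forms supported in a fixed compact subset of $U$. Let $\chi\in C_{0}^{\infty}(U)$ be real and equal to one near this set. Then $\|\chi\cP^{+}u_{\nu}\|\to0$ if $q\geq1$, and $\|\chi\cP^{-}u_{\nu}\|\to0$ if $q\leq m-2$.
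\end{lemma}

\begin{proof}
The forms $\chi\cP^{\pm}u_{\nu}$ tend to zero weakly. Write $u=u_{\nu}$ and $v=\chi\cP^{\pm}u$. By Lemma \ref{scalar}, applied to the coefficients, it suffices to prove
\begin{equation}\label{directional}
\|Xv\|^{2}+\|\ol{X}v\|^{2}\lesssim\|u\|_{Q}^{2}
\end{equation}
for each admissible $X$. Multiplying $X$ by a small constant, we may assume that $|X|\leq1/2$ and $\ell:=\lambda(X,\ol{X})\leq\lambda_{0}$.

Let $V$ be $(\sum e_{j}\ol{L}_{j})\circ\chi$ or $(\sum e_{j}^{*}L_{j})\circ\chi$. Since $V\cP^{\pm}u=\cP^{\pm}Vu+[V,\cP^{\pm}]u$ and $\chi u=u$, \eqref{comm} gives
\begin{equation}\label{Q0}
Q_{0}(v):=\Big\|\sum e_{j}\ol{L}_{j}v\Big\|^{2}+\Big\|\sum e_{j}^{*}L_{j}v\Big\|^{2}\lesssim\|u\|_{Q}^{2}.
\end{equation}

Put $\|Lv\|^{2}=\sum\|L_{j}v\|^{2}$ and $\|\ol{L}v\|^{2}=\sum\|\ol{L}_{j}v\|^{2}$. Let $\equiv$ denote equality up to
\[
O\big(\|v\|^{2}+\|v\|\min\{\|Lv\|,\|\ol{L}v\|\}\big).
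\]
Terms $(bL_{j}v,v)$ and $(b\ol{L}_{j}v,v)$, with $b$ a smooth matrix, are of this size, because the derivative can be moved to the other factor. So for $(1,0)$-fields $Y,Y'$ and a constant matrix $G$, integrating by parts twice gives
\begin{equation}\label{parts}
(GYv,Y'v)\equiv(G\ol{Y'}v,\ol{Y}v)+(\lambda(Y,\ol{Y'})GTv,v).
\end{equation}
Let $c_{jk}=\lambda(L_{j},\ol{L}_{k})$, $c=\sum c_{jj}$, and $A=\sum c_{jk}e_{k}e_{j}^{*}$. Apply \eqref{parts} to each term of $\|\sum e_{j}^{*}L_{j}v\|^{2}=\sum_{j,k}(e_{k}e_{j}^{*}L_{j}v,L_{k}v)$ and use \eqref{car}. The result is
\[
Q_{0}(v)\equiv\|\ol{L}v\|^{2}+(ATv,v).
\]
With $G$ the identity, \eqref{parts} gives $\|Lv\|^{2}\equiv\|\ol{L}v\|^{2}+(cTv,v)$ and $\|Xv\|^{2}\equiv\|\ol{X}v\|^{2}+(\ell Tv,v)$. Setting $H^{+}=A-\ell$ and $H^{-}=c-A-\ell$, we obtain
\begin{align*}
Q_{0}(v)-\|Xv\|^{2}-\|\ol{X}v\|^{2}
&\equiv\|\ol{L}v\|^{2}-2\|\ol{X}v\|^{2}+(H^{+}Tv,v)\\
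&\equiv\|Lv\|^{2}-2\|Xv\|^{2}-(H^{-}Tv,v).
\end{align*}
(For $X=0$ these are the two usual forms of the basic identity; compare \cite{KPZ11}.) As $|X|\leq1/2$, the first two terms on the right add up to at least $\frac12\|\ol{L}v\|^{2}$ in the first line and at least $\frac12\|Lv\|^{2}$ in the second. They therefore absorb the errors, up to $C\|v\|^{2}$. Commuting $T$ with $\chi$ costs $O(\|u\|^{2})$, and so
\begin{equation}\label{lower}
Q_{0}(v)-\|Xv\|^{2}-\|\ol{X}v\|^{2}\geq\pm\re\,(\chi^{2}H^{\pm}T\cP^{\pm}u,\cP^{\pm}u)-C\|u\|^{2}.
\end{equation}

Diagonalize the Levi form at a point. On $(0,q)$-forms, each eigenvalue of $A$ is a sum of $q$ Levi eigenvalues, and the corresponding eigenvalue of $c-A$ is the sum of the other $m-1-q$. Since $\ell\leq\lambda_{0}$, we have $H^{+}\geq0$ if $q\geq1$, and $H^{-}\geq0$ if $q\leq m-2$. Now \eqref{directional} follows from \eqref{lower}, \eqref{pos}, and \eqref{Q0}.
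\end{proof}

We can now prove the theorem for $1\leq q\leq m-2$. By Friedrichs' lemma and a partition of unity, we need only consider test sequences as in Lemma \ref{onesided}. The sequences $u_{\nu}$, $\db u_{\nu}$, and $\dbs u_{\nu}$ are bounded in $L^{2}$ and tend to zero as distributions, hence in the norm $\|\cdot\|_{-1}$. Because $p_{+}^{2}+p_{-}^{2}=\xi_{d}^{2}/\langle\xi\rangle^{2}$, \eqref{elliptic} gives, at any form level,
\begin{equation}\label{final}
\|u_{\nu}\|^{2}\lesssim\|Tu_{\nu}\|_{-1}^{2}+o(1)=(\chi\cP^{+}u_{\nu},u_{\nu})+(\chi\cP^{-}u_{\nu},u_{\nu})+o(1).
\end{equation}
For $1\leq q\leq m-2$ the right hand side tends to zero, by Lemma \ref{onesided}.

The extreme levels follow by polar decomposition. Let $S=J|S|$ be the operator $\db$ on $(0,q)$-forms. Then $J$ is unitary from $\ker(S)^{\perp}$ onto $\ker(S^{*})^{\perp}$, and $S^{*}=|S|J^{*}$. Thus $J$ is a bijection
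\begin{equation}\label{polar}
\dom(S)\cap\ker(S)^{\perp}\longrightarrow\dom(S^{*})\cap\ker(S^{*})^{\perp}
\end{equation}
with $\|S^{*}Ju\|=\|Su\|$. Since $\db\circ\db=0$, the operator $\dbs$ vanishes on the first space and $\db$ vanishes on the second. So $J$ preserves both $\|\cdot\|$ and $\|\cdot\|_{Q}$. Consequently, if all test sequences in one of the two spaces tend to zero in norm, the same holds in the other. With $q=0$ this carries the conclusion from level $1$ to level $0$, and with $q=m-2$ from level $m-2$ to level $m-1$. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{main2}}\label{proof2}

By \eqref{polar}, it suffices to show that a test sequence of functions $u_{\nu}\perp\ker(\db)$ tends to zero in norm. As in \cite{MS12} and \cite{KPZ11}, we use the closed range to write $u_{\nu}=\dbs\alpha_{\nu}$, where $\alpha_{\nu}$ is the image of $u_{\nu}$ under a bounded linear operator. Then $\alpha_{\nu}$ is a test sequence of $(0,1)$-forms. By Friedrichs' lemma we may replace $u_{\nu}$ and $\alpha_{\nu}$ by smooth test sequences with $\|u_{\nu}-\dbs\alpha_{\nu}\|\to0$.

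Take real $\varphi,\psi,\chi\in C_{0}^{\infty}(U)$ with $\psi=1$ near $\supp\varphi$ and $\chi=1$ near $\supp\psi$. Put $g_{\nu}=\varphi u_{\nu}$, $f_{\nu}=\psi\alpha_{\nu}$, and $V=\varphi\dbs$, so that $\|g_{\nu}-Vf_{\nu}\|\to0$. Lemma \ref{onesided} gives $\|\chi\cP^{-}g_{\nu}\|\to0$ and $\|\chi\cP^{+}f_{\nu}\|\to0$. Moreover,
\[
(\chi\cP^{+}g_{\nu},g_{\nu})=(\chi\cP^{+}f_{\nu},V^{*}g_{\nu})-([V,\cP^{+}]f_{\nu},g_{\nu})+o(1).
\]
The formal adjoint $V^{*}$ is $\varphi\db$ plus a term of order zero, so $\|V^{*}g_{\nu}\|$ is bounded and the first term tends to zero. The second tends to zero by \eqref{comm}, since $(\cP^{+}f_{\nu},f_{\nu})=(\chi\cP^{+}f_{\nu},f_{\nu})\to0$ and $\|f_{\nu}\|_{-1}\to0$. Now \eqref{final}, applied to $g_{\nu}$, gives $\|\varphi u_{\nu}\|\to0$. Letting $\varphi$ run through a partition of unity proves Theorem \ref{main2}.

\section{Proof of Proposition \ref{example}}\label{proof3}

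The hypersurface is modeled on Matheos' Hartogs domain with noncompact $\ol{\partial}$-Neumann operator (see \cite{FuStraube01}), with one variable added.

\emph{The hypersurface.} Let $D$ be the unit disc in the $z_{1}$-plane, and enumerate $(\mathbb{Q}+i\mathbb{Q})\cap\ol{D}$ as $\zeta_{1},\zeta_{2},\dots$. Points in the plane have capacity zero. Multiplying successively by logarithmic cutoff functions, we therefore find $\eta_{k}\in C_{0}^{\infty}(D)$ and closed discs $D_{k}$ centered at $\zeta_{k}$ such that $\eta_{k}=0$ near $D_{1}\cup\dots\cup D_{k}$, $\|\eta_{k}\|>1$, and $\sup_{k}\|\eta_{k}\|_{1}<\infty$.

Let $\phi_{k}$ be a radial mollification of $\log|z_{1}-\zeta_{k}|^{2}$ that agrees with it off $D_{k}$ and has $\Delta\phi_{k}(\zeta_{k})>0$. Let $\phi_{0}$ be smooth, zero on $\ol{D}$, and strictly subharmonic elsewhere. Choose positive integers $N_{k}\to\infty$, each dividing the next, that grow so fast that
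\[
\phi=\phi_{0}+\sum_{k\geq1}\phi_{k}/N_{k}
\]
converges in $C^{\infty}(\mathbb{C})$ and $r_{k}=N_{k}\sum_{l>k}\phi_{l}/N_{l}$ is bounded in $C^{1}(\ol{D})$. Then $\phi$ is subharmonic, and $E=\{\Delta\phi=0\}$ is a compact subset of $\ol{D}$ that misses $\mathbb{Q}+i\mathbb{Q}$. Let $h$ be smooth, with $h=0$ on $(-\infty,4]$ and $h''>0$ on $(4,\infty)$. Set $\Phi(z)=\phi(z_{1})+(1+|z_{1}|^{2})|z_{2}|^{2}$ and
\[
M=\{(z,w)\in\mathbb{C}^{2}\times\mathbb{C}:|w|^{2}e^{\Phi(z)}+h(|z|^{2})=1\}.
\]

This is a smooth compact hypersurface. Its defining function is plurisubharmonic, strictly so where $|z|>2$. Where $|z|\leq2$ we use the (not orthonormal) frame $L_{j}=\partial/\partial z_{j}-\Phi_{z_{j}}w\,\partial/\partial w$. The Levi form on $b_{1}L_{1}+b_{2}L_{2}$ is a positive multiple of
\[
\tfrac14\Delta\phi\,|b_{1}|^{2}+|b_{2}|^{2}+|z_{2}b_{1}+z_{1}b_{2}|^{2}\approx(\Delta\phi+|z_{2}|^{2})|b_{1}|^{2}+|b_{2}|^{2}.
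\]
So $\lambda_{0}\approx\Delta\phi+|z_{2}|^{2}$ there, and $K=M\cap\{z_{1}\in E,\ z_{2}=0\}$. With $z_{j}=x_{j}+iy_{j}$, the fields
\[
X_{1}=L_{1},\qquad X_{2}=x_{2}L_{2},\qquad X_{3}=(\Delta\phi)L_{2}
\]
satisfy $\lambda(X_{k},\ol{X}_{k})\lesssim\lambda_{0}$ near $K$.

\emph{Failure of the estimate.} The polynomial $F_{k}=w^{N_{k}}\prod_{l\leq k}(z_{1}-\zeta_{l})^{N_{k}/N_{l}}$ satisfies
\[
\log|F_{k}|^{2}=-r_{k}-N_{k}(1+|z_{1}|^{2})|z_{2}|^{2}
\]
at the points of $M$ with $|z_{2}|<1$ and $z_{1}$ near $\supp\eta_{k}$. Since $L_{j}F_{k}=F_{k}L_{j}\log|F_{k}|^{2}$, at these points
\[
|L_{1}F_{k}|+|z_{2}|\,|L_{2}F_{k}|\lesssim(1+N_{k}|z_{2}|^{2})|F_{k}|.
\]
Let $u_{k}=\eta_{k}(z_{1})\kappa(z_{2})F_{k}\,\db\ol{z}_{1}$, where $\kappa\in C_{0}^{\infty}(D)$ equals one near $0$. Because $L_{1}\perp L_{2}$ when $z_{2}=0$, we have $|\dbs(f\,\db\ol{z}_{1})|\lesssim|L_{1}f|+|z_{2}||L_{2}f|+|f|$. Hence
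\[
|u_{k}|+|\db u_{k}|+|\dbs u_{k}|\lesssim(|\eta_{k}|+|\nabla\eta_{k}|)(1+N_{k}|z_{2}|^{2})\,e^{-N_{k}|z_{2}|^{2}/2}.
\]
Integration gives $\|u_{k}\|_{Q}^{2}\lesssim1/N_{k}$, while the formula for $|F_{k}|$ gives $\|u_{k}\|^{2}\gtrsim1/N_{k}$. The unit vectors $u_{k}/\|u_{k}\|$ concentrate on $\{z_{2}=0\}$, so they form a test sequence. This is incompatible with \eqref{compest}.

\emph{The flows.} Given $0<a<1$, we construct a unit field $Z$ on $M\cap\{|z|<2\}$ that is a smooth linear combination of the $\re X_{k}$ and $\im X_{k}$, has divergence bounded independently of $a$, and satisfies $\cF_{Z}^{a}(K)\cap K=\emptyset$. This will finish the proof.

The fields $G_{1}=2\re L_{1}$, $G_{2}=-2\im L_{1}$, $G_{3}=2\re L_{2}$ act on functions of $z$ as $\partial/\partial x_{1}$, $\partial/\partial y_{1}$, $\partial/\partial x_{2}$, and their inner products depend only on $z$. For a small fixed $c_{0}>0$ there is thus a smooth function $\sigma(z,\beta_{2},\beta_{3})\geq c_{0}$, defined for $|z|\leq2$ and $|\beta_{2}|,|\beta_{3}|\leq c_{0}$, such that
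\[
Z=\sigma G_{1}+\beta_{2}G_{2}+\beta_{3}G_{3}
\]
has unit length. Choose a rational $\delta\in(0,c_{0}a/3)$, and $\rho\in(0,\delta/2)$ less than the distance from $E$ to $\delta(\mathbb{Z}+i\mathbb{Z})$. Let $\theta:\mathbb{R}\to[0,c_{0}]$ be smooth, zero on $\delta\mathbb{Z}$, and equal to $c_{0}$ at distance at least $\rho$ from $\delta\mathbb{Z}$. Put
\[
\beta_{2}=\theta(y_{1})\cos(x_{2}/\epsilon),\qquad
\beta_{3}=\epsilon\big(\Delta\phi(z_{1})-\theta'(y_{1})\sin(x_{2}/\epsilon)\big),
\]
with $\epsilon\in(0,1)$ so small that $|\beta_{3}|\leq c_{0}$. Since $\sin(x_{2}/\epsilon)/x_{2}$ is smooth, $Z$ is a linear combination of the required kind. Since $G_{2}\beta_{2}+G_{3}\beta_{3}=0$, $G_{1}\beta_{2}=0$, and $|G_{1}\beta_{3}|\leq|\nabla\Delta\phi|$, its divergence is bounded independently of $a$.

Suppose that a trajectory of duration $a$ begins and ends in $K$. Along it, $\dot{x}_{2}=\epsilon\Delta\phi+b(t)x_{2}$ with $b$ continuous, and $x_{2}(0)=x_{2}(a)=0$. As $\Delta\phi\geq0$, this forces $\Delta\phi=0$ and $x_{2}=0$ throughout. So $z_{1}$ stays in $E$, with $\dot{x}_{1}\geq c_{0}$ and $\dot{y}_{1}=\theta(y_{1})$. In particular, $y_{1}$ is nondecreasing and stays between two consecutive points of $\delta\mathbb{Z}$.

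Split $[0,a]$ into at most three intervals, according to whether $y_{1}$ is within $\rho$ of the first of these points, of the second, or of neither. In the first two cases $x_{1}$ avoids $\delta\mathbb{Z}$, by the choice of $\rho$. In the third, $\dot{y}_{1}=c_{0}$. Each interval therefore has length at most $\delta/c_{0}$, and $a\leq3\delta/c_{0}<a$. This contradiction proves Proposition \ref{example}.

\begin{thebibliography}{99}

\bibitem{Baracco12}
L.~Baracco, \emph{The range of the tangential Cauchy--Riemann system to a CR embedded manifold}, Invent. Math. \textbf{190} (2012), 505--510.

\bibitem{BiardStraube17}
S.~Biard and E.~J.~Straube, \emph{$L^{2}$-Sobolev theory for the complex Green operator}, Internat. J. Math. \textbf{28} (2017); arXiv:1606.00728.

\bibitem{ChenShaw01}
S.-C.~Chen and M.-C.~Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP Studies in Advanced Mathematics 19, 2001.

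\bibitem{Derridj78}
M.~Derridj, \emph{R\'egularit\'e pour $\ol{\partial}$ dans quelques domaines faiblement pseudo-convexes}, J. Differential Geom. \textbf{13} (1978), 559--576.

\bibitem{Derridj91}
M.~Derridj, \emph{Microlocalisation et estimations pour $\ol{\partial}_{b}$ dans quelques hypersurfaces pseudoconvexes}, Invent. Math. \textbf{104} (1991), 631--642.

\bibitem{FuStraube01}
S.~Fu and E.~J.~Straube, \emph{Compactness in the $\ol{\partial}$-Neumann problem}, Complex Analysis and Geometry (Columbus, OH, 1999), de Gruyter, 2001, 141--160.

\bibitem{KPZ11}
T.~V.~Khanh, S.~Pinton, and G.~Zampieri, \emph{Compactness of $\Box_{b}$ in a CR manifold}, arXiv:1101.0017.

\bibitem{Kohn85}
J.~J.~Kohn, \emph{Estimates for $\ol{\partial}_{b}$ on pseudoconvex CR manifolds}, Proc. Sympos. Pure Math. \textbf{43} (1985), 207--217.

\bibitem{Kohn02}
J.~J.~Kohn, \emph{Superlogarithmic estimates on pseudoconvex domains and CR manifolds}, Ann. of Math. (2) \textbf{156} (2002), 213--248.

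\bibitem{KohnNirenberg65}
J.~J.~Kohn and L.~Nirenberg, \emph{An algebra of pseudo-differential operators}, Comm. Pure Appl. Math. \textbf{18} (1965), 269--305.

\bibitem{LaxNirenberg66}
P.~D.~Lax and L.~Nirenberg, \emph{On stability for difference schemes: a sharp form of G\aa rding's inequality}, Comm. Pure Appl. Math. \textbf{19} (1966), 473--492.

\bibitem{MS07}
S.~Munasinghe and E.~J.~Straube, \emph{Complex tangential flows and compactness of the $\ol{\partial}$-Neumann operator}, Pacific J. Math. \textbf{232} (2007), 343--354.

\bibitem{MS12}
S.~Munasinghe and E.~J.~Straube, \emph{Geometric sufficient conditions for compactness of the complex Green operator}, J. Geom. Anal. \textbf{22} (2012), 1007--1026. References in the text are to arXiv:1010.3665.

\bibitem{Raich10}
A.~Raich, \emph{Compactness of the complex Green operator on CR-manifolds of hypersurface type}, Math. Ann. \textbf{348} (2010), 81--117.

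\bibitem{RaichStraube08}
A.~S.~Raich and E.~J.~Straube, \emph{Compactness of the complex Green operator}, Math. Res. Lett. \textbf{15} (2008), 761--778.

\bibitem{Straube04}
E.~J.~Straube, \emph{Geometric conditions which imply compactness of the $\ol{\partial}$-Neumann operator}, Ann. Inst. Fourier (Grenoble) \textbf{54} (2004), 699--710.

\bibitem{Straube12}
E.~J.~Straube, \emph{The complex Green operator on CR-submanifolds of $\mathbb{C}^{n}$ of hypersurface type: compactness}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4107--4125.

\end{thebibliography}

\end{document}
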